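\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{idea}[theorem]{Basic Idea}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\link}{\operatorname{link}}
\newcommand{\cStar}[1]{\overline{\operatorname{Star}(#1)}}
\title[Morelli's algorithm in dimension three]{Morelli's algorithm in dimension three\\ and the strong factorization\\ of semi-free toric fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14E05}

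\begin{document}

\begin{abstract}
We prove that every weak factorization of a toric birational map of threefolds can be turned into a strong one by finitely many local commutations. This establishes, in dimension three, Morelli's assertion that a collapsible $\pi$-nonsingular cobordism can be subdivided until all its circuits point up. As an application we prove Oda's strong factorization conjecture for a class of fourfolds. In particular, every nonsingular projective toric fourfold with a semi-free one-parameter subgroup has an iterated smooth blowup in common with $\PP^4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The strong factorization conjecture of \cite{Oda} says that two nonsingular fans with the same support have a common refinement which is reached from each of them by smooth star subdivisions. In \cite{Morelli} and \cite[Theorem 7.10]{AMR} the conjecture was deduced from a more precise assertion about cobordisms. The proof of that assertion turned out to have a gap (see \cite{Matsuki}). In this paper we prove the assertion for fans of dimension three.

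\begin{theorem}[Morelli's Assertion in Dimension Three]\label{thm:up}
Let $\Sigma$ be a simplicial, collapsible and $\pi$-nonsingular cobordism between fans $\Delta$ and $\Delta'$ of dimension at most three. There is a sequence of star subdivisions of $\Sigma$ whose result is again simplicial, collapsible and $\pi$-nonsingular, and has only pointing up circuits. The sequence leaves $\Delta$ unchanged and induces smooth star subdivisions on $\Delta'$.
\end{theorem}

A cobordism between fans of dimension three is a fan of dimension four, so the theorem and its proof carry information about fourfolds. A nonzero lattice vector $s$ is called \emph{semi-free} for a nonsingular complete toric variety if its coordinates with respect to the generators of every maximal cone lie in $\{-1,0,1\}$. This means that the corresponding action of $\mathbb G_m$ is free outside of its fixed points.

\begin{theorem}[Strong Factorization for Semi-free Fourfolds]\label{thm:four}
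Let $Y$ be a nonsingular projective toric fourfold, and let $s$ be semi-free for $Y$.

$(0.2.1)$ After a sequence of smooth equivariant blowups, $Y$ becomes a semistable family of curves over a nonsingular projective toric threefold, whose general fibers are the closures of the orbits of $s$.

$(0.2.2)$ Let $X$ be a compactification of the same torus, which is either a $\PP^4$ for which $s$ is semi-free, or a toric $\PP^1$-bundle in the direction $s$ over a nonsingular complete toric threefold. Then the equivariant birational map $X\dashrightarrow Y$ has a strong factorization
\[
X\longleftarrow W\longrightarrow Y,
\]
where both arrows are composites of blowups along closures of orbits.
\end{theorem}

A $\PP^4$ as in (0.2.2) always exists: extend $s$ to a basis of the lattice and take the standard fan. Hence some iterated smooth blowup of $Y$ is an iterated smooth blowup of $\PP^4$. No bound on the Picard number of $Y$ or on the number of fixed components is assumed.

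Both theorems rest on the following termination statement. Two smooth star subdivisions at edges of the same triangle can be commuted in two ways, called A and B in \cite{DK} and recalled in \S 2.

\begin{theorem}[Termination]\label{thm:term}
In dimension at most three, every sequence of smooth star subdivisions and smooth star assemblings can be transformed, by finitely many applications of the commutation rules of Definition \ref{def:rules}, into a sequence in which all the subdivisions come first.
\end{theorem}

We compare these statements with earlier work. Weak factorization is known in all dimensions, for toric maps by \cite{Morelli,Wlodarczyk,AMR} and for general maps in characteristic zero (see \cite{AKMW}). The weighted form of Oda's conjecture, in which the intermediate fans may be singular, is proved in all dimensions in \cite{AP}. The conjecture itself was recently proved in dimension three in \cite{TZ}. That proof modifies the two given fans directly. Theorem \ref{thm:term} gives another proof of their result, but its content is that \emph{any prescribed} weak factorization can be straightened by local moves, with no auxiliary subdivisions. This is what allows us to carry out the process inside a given fourfold. In \cite{DK} it is shown that the exclusive use of B may run into a loop, and it is conjectured that the exclusive use of A terminates. We show that a suitable mixture of the two always terminates.

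Several tools are borrowed. The device of bounding the coordinates of a fixed vector comes from the local factorization theorems of \cite{Christensen,Karu}. It was used globally in \cite{TZ}, from which we also take the convex hull of the forms attaining the bound. The reduction of the commutation process to single cones is in the spirit of \cite{DK}, and the formalism of \S 2 is that of word reversing (cf.\ \cite{Dehornoy}). The measure in \S 4 is the one of the decreasing diagrams of \cite{vO}. The main new ingredients are the labels of Definition \ref{def:label} and the fact that they can be decreased without violating the bound on the coordinates.

We do not prove Oda's conjecture for all toric fourfolds, and we do not settle the conjecture of \cite{DK} on the rule A alone. In \S 8 we indicate where the argument stops.

\section{Basic Ideas}

We use the terminology of \cite{AMR}. All fans are finite. A nonsingular cone is written $\cone{a,b,\dots}$, where $a,b,\dots$ are its primitive generators. Cones of dimension two and three are called \emph{edges} and \emph{triangles}, and a cone is identified with the fan of its faces.

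Let $e$ be a cone of dimension at least two in a nonsingular fan $\Delta$. We denote by $\Delta e$ the smooth star subdivision of $\Delta$ at the sum of the generators of $e$, and call it the \emph{step} with center $e$. A \emph{tower} on $\Delta$ is a possibly empty sequence $T=e_1\cdots e_r$ of successive steps. Its result is denoted by $\Delta T$.

\begin{example}\label{ex:AB}
Let $\Delta=\cone{a,b,c}$, and put
\[
e=\cone{a,b},\quad f=\cone{a,c},\quad g=\cone{a+b,c},\quad h=\cone{a+c,b},\quad m=a+b+c.
\]
Both $\Delta efg$ and $\Delta egf$ contain the triangles
\[
\cone{b,a+b,m},\quad \cone{b,c,m},\quad \cone{c,a+c,m}.
\]
The remaining quadrilateral is divided by $\cone{a+b,a+c}$ in the first fan and by $\cone{a,m}$ in the second. Each description is symmetric in $b$ and $c$. Therefore
\[
\text{(A)}\quad \Delta efg=\Delta feh,\qquad\qquad \text{(B)}\quad \Delta egf=\Delta fhe.
\]
\end{example}

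Either identity replaces an assembling followed by a subdivision with two subdivisions followed by two assemblings. The sequence gets longer, and this is the source of the difficulty.

\begin{idea}
We use two nested inductions, of which one evaluates linear forms at a fixed vector and the other evaluates a fixed linear form at vectors.

(1.2.1) Fix a vector $s$ such that neither $s$ nor $-s$ lies in the triangle being subdivided. Every step cuts along certain planes. The outer induction removes, one at a time, a plane $\ell=0$ for which $|\ell(s)|$ is largest.

(1.2.2) In a triangle lying on one side of $\ell=0$, the outer induction hypothesis applies. In the other triangles we label the steps by the values of $\ell$ at the generators. One of A and B lowers these labels without creating a plane forbidden by (1.2.1).
\end{idea}

In \S 2 we set up the commutation rules. The two inductions occupy \S 3 and \S 4, where Theorem \ref{thm:term} is proved. In \S 5 we realize each commutation by star subdivisions of a cobordism and obtain Theorem \ref{thm:up}. In \S 6 we compare a toric family of chains of rational curves with a $\PP^1$-bundle. Theorem \ref{thm:four} follows in \S 7.

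\section{Commutation Rules}

In \S\S 2--4 all fans are nonsingular of dimension at most three. The rank of the ambient lattice is arbitrary.

\begin{definition}\label{def:rules}
A \emph{word} is a finite sequence of fans, each obtained from the preceding one by a step (a positive letter $e$) or by the inverse of a step (a negative letter $e^{-1}$). A \emph{fork} is a subword $e^{-1}f$. It leads from $\Delta e$ through $\Delta$ to $\Delta f$ for some fan $\Delta$. A \emph{commutation} replaces one fork according to one of the following rules.

(I) If $e=f$, delete the fork.

(II) If no cone of $\Delta$ contains both $e$ and $f$, replace the fork by $fe^{-1}$.

(III) If $e=\cone{a,b}$ and $f=\cone{a,b,c}$, put $g=\cone{a+b,c}$. Replace $e^{-1}f$ by $ge^{-1}$, and replace $f^{-1}e$ by $eg^{-1}$.

(A), (B) If $e=\cone{a,b}$ and $f=\cone{a,c}$ lie in a triangle $\cone{a,b,c}$ of $\Delta$, define $g$ and $h$ as in Example \ref{ex:AB}. Rule A replaces the fork by $fgh^{-1}e^{-1}$. Rule B replaces it by $gfe^{-1}h^{-1}$.
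\end{definition}

Every fork falls under exactly one of these cases, and the only choice is between A and B. A commutation does not change the two ends of a word. For (III) this is the identity $\Delta eg=\Delta fe$.

For towers $T,U$ on $\Delta$ we write
\[
(T,U)\Rightarrow(T',U')
\]
if finitely many commutations transform $T^{-1}U$ into $U'T'^{-1}$, with $T',U'$ towers. Then $\Delta TU'=\Delta UT'$. We call this a \emph{completion} of $(T,U)$, and $T',U'$ the \emph{residuals} of $T,U$. The notion is symmetric in $T$ and $U$. Completions can be pasted: if $(T_1,U)\Rightarrow(T_1',U')$ and $(T_2,U')\Rightarrow(T_2',U'')$, then $(T_1T_2,U)\Rightarrow(T_1'T_2',U'')$.

An \emph{inversion} in a word is a pair consisting of a negative letter and a later positive letter. Rules (I) and (II) decrease the number of inversions.

\begin{lemma}\label{lem:order}
Suppose that $n$ commutations transform a word $w$ into a word $w'$ without forks. For any fork of $w$, there are $n$ commutations transforming $w$ into $w'$ of which the first is made at that fork.
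\end{lemma}

\begin{proof}
Two distinct forks have no letter in common. So the given fork survives until it is itself replaced, and all earlier commutations take place entirely to its left or entirely to its right. We may make this replacement before them.
\end{proof}

If all fans of a word $w$ subdivide $\Delta$ and $\tau\in\Delta$, we obtain a word $w|_\tau$ by restricting the fans to $\tau$ and omitting the letters whose centers are not contained in $\tau$.

\begin{lemma}[Localization]\label{lem:local}
Let $T,U$ be towers on $\Delta$. Suppose that for each maximal cone $\tau\in\Delta$ we have a completion $(T|_\tau,U|_\tau)\Rightarrow(T_\tau,U_\tau)$. Then there is a completion $(T,U)\Rightarrow(T',U')$ with $T'|_\tau=T_\tau$ and $U'|_\tau=U_\tau$ for all $\tau$.
\end{lemma}

\begin{proof}
Consider more generally a word $w$ such that each $w|_\tau$ is transformed into $U_\tau T_\tau^{-1}$ by $n_\tau$ commutations. We use induction on $\sum n_\tau$, and then on the number of inversions of $w$. If $w$ has no fork, neither has any $w|_\tau$, and we are done. Otherwise let $e^{-1}f$ be a fork of $w$.

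If $\tau$ does not contain both $e$ and $f$, a commutation at this fork does not change $w|_\tau$. Indeed, the additional centers $g,h$ meet the interior of the triangle spanned by $e$ and $f$, and this triangle lies in another maximal cone of $\Delta$.

If $\tau$ contains both, then $e^{-1}f$ is a fork of $w|_\tau$, falling under the same case of Definition \ref{def:rules}. By Lemma \ref{lem:order}, the given process for $w|_\tau$ may be assumed to begin at it. When there is a choice between A and B, the cones $e,f$ span a triangle, so there is just one such $\tau$. We follow the choice made for that $\tau$.

Thus we can commute the fork of $w$ so that $n_\tau$ drops by one for every $\tau$ containing $e$ and $f$, and stays the same for the others. If no $\tau$ contains both, the rule is (II) and the number of inversions drops.
\end{proof}

\section{Walls}

In this section and the next, we fix a nonsingular triangle $\sigma$. Let $M$ be the dual of the lattice spanned by its generators, and let $s$ be the difference of two of its generators. Neither $s$ nor $-s$ lies in $\sigma$. Hence:

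\medskip
$(\ast)$ If $x,y,z\in M$ is the basis dual to the generators of a nonsingular triangle contained in $\sigma$, then one of $x(s),y(s),z(s)$ is positive and one is negative.
\medskip

The fans considered below are results of towers on nonsingular triangles contained in $\sigma$.

\begin{definition}
Let $e$ be the center of a step on $\Delta$. Take a triangle of $\Delta$ containing $e$, and two distinct members $x,y$ of its dual basis which correspond to generators of $e$. The forms $x-y$ so obtained are the \emph{walls} of the step. For $\Lambda\subset M$, a \emph{$\Lambda$-step} is a step all of whose walls lie in $\Lambda$. A \emph{$\Lambda$-tower} is a tower of $\Lambda$-steps.
\end{definition}

Let $e=\cone{a,b}$ and $f=\cone{a,c}$ lie in $\cone{a,b,c}$, with dual basis $x,y,z$. The residual of $f$ is $fg$ under A and $gf$ under B. The following table lists the triangles inside $\cone{a,b,c}$ which it subdivides, with the resulting walls up to sign.
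\begin{equation}\tag{$\dagger$}\label{table}
\begin{array}{l|l|l|l}
\text{triangle}&\text{dual basis}&\text{rule A}&\text{rule B}\\ \hline
\tau_1=\cone{a,a+b,c}&x-y,\ y,\ z&f:\ x-y-z&g:\ y-z\\
\tau_2=\cone{b,a+b,c}&y-x,\ x,\ z&g:\ x-z&g:\ x-z\\
\tau_3=\cone{a+c,a+b,c}&x-y,\ y,\ z-x+y&g:\ x-z&\\
\tau_4=\cone{a,a+b+c,c}&x-y,\ y,\ z-y&&f:\ x-z
\end{array}
\end{equation}
Here $\tau_3,\tau_4\subset\tau_1$. The table for the residual of $e$ is obtained by interchanging $b$ with $c$, $y$ with $z$, $f$ with $e$, and $g$ with $h$. We denote its triangles by $\tau_1',\dots,\tau_4'$.

\begin{lemma}\label{lem:walls}
When a fork $e^{-1}f$ is commuted, every wall of the residuals is a wall of $e$ or of $f$, with the possible exception of $\pm(x-y-z)$ under A and $\pm(y-z)$ under B.
\end{lemma}

\begin{proof}
A triangle containing only one of $e,f$ is subdivided in the same way before and after the commutation. This settles (II), and together with \eqref{table} it settles A and B. Under (III), with $f=\cone{a,b,c}$, the walls of $g$ are $\pm(y-z)$ and $\pm(x-z)$, which are walls of $f$. The triangle $\cone{a,b,a+b+c}$ has dual basis $x-z,\ y-z,\ z$, so the walls of $e$ in it are still $\pm(x-y)$.
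\end{proof}

\begin{definition}
Let $D\geq1$ be an integer. Let $K$ be a finite, possibly empty, subset of $\{m\in M;\ m(s)=D\}$ which contains all the lattice points of its convex hull. We put
\[
\Lambda(D,K)=\{m\in M;\ |m(s)|<D\}\cup K\cup(-K).
\]
Given $\ell\in M$, an edge or a triangle is called \emph{mixed} if $\ell$ takes both positive and negative values on it.
\end{definition}

\begin{lemma}\label{lem:choice}
Let $\Lambda=\Lambda(D,K)$ and $\ell\in K$. Let $e=\cone{a,b}$ and $f=\cone{a,c}$ be $\Lambda$-steps on $\cone{a,b,c}$.

$(3.4.1)$ Under at least one of A and B, the residuals are $\Lambda$-towers.

$(3.4.2)$ If $e$ and $f$ are both mixed, this is the case under A.
\end{lemma}

\begin{proof}
Write $\bar m=m(s)$. We have $|\bar x-\bar y|\leq D$ and $|\bar x-\bar z|\leq D$.

\emph{Case: $\bar y\bar z<0$.} The number $\bar x-\bar y-\bar z$ lies strictly between $\bar x-\bar y$ and $\bar x-\bar z$. So $x-y-z\in\Lambda$, and both assertions follow from Lemma \ref{lem:walls}.

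\emph{Case: $\bar y\bar z\geq0$.} Replacing $(s,K,\ell)$ by $(-s,-K,-\ell)$ changes neither $\Lambda$ nor the mixed cones. So by $(\ast)$ we may assume that $\bar x>0$, that $\bar y,\bar z\leq0$, and that $\bar y,\bar z$ are not both zero. Then $\bar x-\bar y$ and $\bar x-\bar z$ lie in $[1,D]$, and $|\bar y-\bar z|<D$. This proves (3.4.1), with the rule B.

If $e$ and $f$ are mixed, then $\ell=\pm(px-qy-rz)$ with integers $p,q,r\geq1$. The sign is $+$ because $\bar\ell=D>0$. Therefore
\[
0<\bar x+|\bar y|+|\bar z|\leq p\bar x+q|\bar y|+r|\bar z|=D.
\]
If the second inequality is strict, then $x-y-z\in\Lambda$. Suppose that it is an equality. If $\bar y,\bar z\neq0$, then $p=q=r=1$ and $x-y-z=\ell\in K$. If, say, $\bar y=0$, then $p=r=1$ and $\bar x-\bar z=D$. The wall $x-z$ then lies in $K$, and so does the convex combination
\[
x-y-z=\tfrac1q\,\ell+\bigl(1-\tfrac1q\bigr)(x-z).\qedhere
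\]
\end{proof}

\section{Termination}

The purpose of this section is to prove the following statement, and to deduce Theorem \ref{thm:term} from it.

\begin{proposition}\label{prop:main}
Let $\Lambda=\Lambda(D,K)$. Any two $\Lambda$-towers on a nonsingular triangle contained in $\sigma$ have a completion whose residuals are $\Lambda$-towers.
\end{proposition}

There are three steps. We first recall a measure on sequences of labels. We then define the labels and check that one commutation does not increase the measure. Finally we run the two inductions.

\medskip\noindent\fbox{Step 1}\medskip

Labels are elements of the well-ordered set $\{1,2,\dots\}\cup\{\infty\}$. For finite multisets $X\neq Y$ of labels we write $X<Y$ if the largest label whose multiplicities in $X$ and $Y$ differ is more frequent in $Y$. This is a well-ordering, compatible with the sum of multisets. Let $X_k$ be the part of $X$ consisting of the labels $\geq k$. Then $X\leq Y$ implies $X_k\leq Y_k$, and $X_k<Y_k$ implies $X<Y$.

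For a finite sequence $\alpha$ of labels, let $|\alpha|$ be the multiset of those terms which are at least as large as all earlier terms. With the convention $\max\emptyset=0$, the concatenation of two sequences satisfies
\[
|\alpha\beta|=|\alpha|+|\beta|_{\max\alpha}.
\]
A quadruple $(\alpha,\beta;\alpha',\beta')$ of sequences is called \emph{decreasing} if
\[
|\beta'|_{\max\alpha}\leq|\beta|\quad\text{and}\quad|\alpha'|_{\max\beta}\leq|\alpha|.
\]
The next lemma is from \cite{vO}. We include the proof, which is short for a total order.

\begin{lemma}\label{lem:vO}
Let $(\alpha_1,\beta;\alpha_1',\beta')$ be decreasing, with $\alpha_1$ nonempty, and let $\alpha_2$ be any sequence.

$(4.2.1)$ We have $|\alpha_2|+|\beta'|<|\alpha_1\alpha_2|+|\beta|$.

$(4.2.2)$ If $(\alpha_2,\beta';\alpha_2',\beta'')$ is decreasing, so is $(\alpha_1\alpha_2,\beta;\alpha_1'\alpha_2',\beta'')$.
\end{lemma}

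\begin{proof}
Put $k=\max\alpha_1$ and $t=\max\beta$. As $|\alpha_1|_k$ is nonempty, we have
\[
|\alpha_2|_k+|\beta'|_k\leq|\alpha_2|_k+|\beta|_k<|\alpha_1\alpha_2|_k+|\beta|_k,
\]
which gives (4.2.1).

For $j=\max(\alpha_1\alpha_2)$ we have $|\beta''|_j\leq|\beta'|_j\leq|\beta|$. It remains to prove $|\alpha_1'\alpha_2'|_t\leq|\alpha_1|+|\alpha_2|_k$. Put $u=\max(k,t)$. From $|\beta'|_k\leq|\beta|$ we get $\max\beta'\leq u$, and hence $|\alpha_2'|_u\leq|\alpha_2|_u\leq|\alpha_2|_k$. If $t\geq k$ or $\max\alpha_1'\geq k$, then
\[
|\alpha_1'\alpha_2'|_t\leq|\alpha_1'|_t+|\alpha_2'|_u\leq|\alpha_1|+|\alpha_2|_k.
\]
Otherwise $u=k$ and $|\alpha_1'\alpha_2'|_k=|\alpha_2'|_k\leq|\alpha_2|_k<|\alpha_1\alpha_2|_k$, which again suffices.
\end{proof}

\medskip\noindent\fbox{Step 2}\medskip

Fix $\ell\in K$. For a nonsingular cone $\tau$, let $\|\tau\|$ be the sum of the absolute values of $\ell$ at its generators.

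\begin{definition}\label{def:label}
Let $\tau$ be a mixed triangle and let $e$ be a face of $\tau$ of dimension at least two. The \emph{label} of $e$ in $\tau$ is
\[
\lambda(e,\tau)=\begin{cases}
2\|e\|&\text{if $e$ is a mixed edge},\\
2\|\tau\|+1&\text{if $e$ is an edge which is not mixed},\\
\infty&\text{if $e=\tau$}.
\end{cases}
\]
A real point $\xi$ of $\sigma$ is \emph{general} if it lies on no rational plane. Let $T$ be a tower on a fan whose support contains $\xi$. At each stage exactly one triangle $\tau$ contains $\xi$. Whenever this triangle is mixed and contains the next center $e$, we record $\lambda(e,\tau)$. The resulting sequence is denoted by $T_\xi$.

A completion $(T,U)\Rightarrow(T',U')$ is \emph{good} if $T',U'$ are $\Lambda$-towers and $(T_\xi,U_\xi;T'_\xi,U'_\xi)$ is decreasing for every general point $\xi$ of the support.
\end{definition}

\begin{lemma}\label{lem:tile}
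Any two $\Lambda$-steps $e,f$ on a mixed triangle $\tau$ have a good completion.
\end{lemma}

\begin{proof}
Write $\lambda_e,\lambda_f$ for the two labels in $\tau$, and $\lambda$ for their maximum. The sequence $\rho$ of labels of the residual of $f$ at a general point has to satisfy $|\rho|_{\lambda_e}\leq\{\lambda_f\}$. For this it is enough that

\medskip
$(\diamond)$ all terms of $\rho$ are smaller than $\lambda$, except that the first may equal $\lambda_f$.
\medskip

\noindent The same applies with $e$ and $f$ interchanged.

Under (I) the residuals are empty. Under (III) we have $\lambda=\infty$, and all labels of the residuals are finite. So let $\tau=\cone{a,b,c}$, $e=\cone{a,b}$ and $f=\cone{a,c}$. We choose the rule by Lemma \ref{lem:choice}, taking A if $e,f$ are both mixed. It remains to check $(\diamond)$ by means of the table \eqref{table}. The labels do not depend on the sign of $\ell$. So we may normalize the values of $\ell$ at $(a,b,c)$ as in the following cases.

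\smallskip
\emph{Case: $e$ and $f$ are mixed.} The values are $(p,-q,-r)$ with $p,q,r>0$, and the rule is A. We have $\lambda_e=2(p+q)$ and $\lambda_f=2(p+r)$. The label of $f$ in $\tau_1$ is $\lambda_f$, and it comes first. If $p>q$, then $g$ is mixed, with label $2(p-q+r)<\lambda_f$. If $p\leq q$, then $g$ and $\tau_2$ are not mixed, and $\tau_3$ is mixed only if $p>r$. In that event
\[
\|\tau_3\|=(p-r)+(q-p)+r=q,
\]
and the label of $g$ is $2q+1<\lambda_e$. The residual of $e$ is symmetric.

\smallskip
\emph{Case: exactly one of $e,f$ is mixed.} Say it is $f$. The values are $(p,q,-r)$ with $p,r>0$ and $q\geq0$. Then $\lambda=\lambda_e=2\|\tau\|+1$, where $\|\tau\|=p+q+r$. We show that under either rule all labels of both residuals are smaller than $\lambda$.

The edges $f$ and $g$ are mixed, with labels $2(p+r)$ and $2\|\tau\|$.

The edge $e$ subdivides $\tau_1'$ or $\tau_4'$. These have values $(p,p-r,q)$ and $(p,p+q-r,q)$. If $\tau_1'$ is mixed, then $\|\tau_1'\|=q+r$. If $\tau_4'$ is mixed, then $\|\tau_4'\|=r$. Both numbers are less than $\|\tau\|$.

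The edge $h$ has values $(p-r,q)$. The remaining generator of $\tau_1',\tau_2',\tau_3'$ has value $p$, $-r$, $p+q$, respectively. If $p<r$ and $q>0$, then $h$ is mixed, with label $2(q+r-p)$. If $p<r$ and $q=0$, then $\tau_2'$ is not mixed, and $\|\tau_1'\|=\|\tau_3'\|=r<\|\tau\|$. If $p\geq r$, then $\tau_1',\tau_3'$ are not mixed, and $\|\tau_2'\|=p+q<\|\tau\|$.

\smallskip
\emph{Case: neither $e$ nor $f$ is mixed.} Since $\tau$ is mixed, the values are $(0,q,-r)$ with $q,r>0$. We have $\lambda_e=\lambda_f=2(q+r)+1$. The edge $g$ is mixed, with label $2(q+r)<\lambda$. Under A, the label of $f$ in $\tau_1$ is $\lambda_f$, and it comes first. Under B, the triangle $\tau_4$ has values $(0,q-r,-r)$. It is mixed only if $q>r$, and then the label of $f$ is $2q+1<\lambda$. The residual of $e$ is symmetric.
\end{proof}

\medskip\noindent\fbox{Step 3}

\begin{proof}[Proof of Proposition \ref{prop:main}]
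We use induction on $D$ and, for fixed $D$, on the cardinality of $K$.

Suppose $D=1$ and $K=\emptyset$. All walls vanish at $s$. If two distinct $\Lambda$-steps had their centers in one triangle, we would have $x(s)=y(s)=z(s)$ for its dual basis, contrary to $(\ast)$. So only the rules (I) and (II) occur. They preserve $\Lambda$-steps, and the process stops.

Suppose $D\geq2$ and $K=\emptyset$. The two given towers have finitely many walls. These lie in $\Lambda(D-1,K')$ for a suitable $K'$, and $\Lambda(D-1,K')\subset\Lambda$. The induction hypothesis applies.

Suppose finally $K\neq\emptyset$. Let $\ell$ be a vertex of the convex hull of $K$. Then $K-\{\ell\}$ contains all the lattice points of its convex hull, so the proposition holds for $\Lambda'=\Lambda(D,K-\{\ell\})$. We claim that any two $\Lambda$-towers $T,U$ on a fan $\Delta$ have a good completion. We prove this by a second induction, on the multiset
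\[
\mu(T,U)=\max_\xi\,\bigl(|T_\xi|+|U_\xi|\bigr).
\]
The maximum over the general points exists, since only finitely many sequences occur.

The walls of a tower and its labels at $\xi$ can be read off from its restrictions to the triangles of $\Delta$, and restriction does not increase $\mu$. By Lemma \ref{lem:local} we may therefore assume that $\Delta$ is a single triangle $\tau$. We may also assume that $T$ and $U$ are nonempty.

If $\tau$ is not mixed, then no step inside $\tau$ has $\pm\ell$ as a wall, because a wall changes sign on its triangle. So $T$ and $U$ are $\Lambda'$-towers, and they have a completion by $\Lambda'$-towers. It is good, as all sequences of labels are empty.

If $\tau$ is mixed, write $T=eT_1$ and $U=fU_1$. The sequences $e_\xi$ and $f_\xi$ are nonempty for every general $\xi\in\tau$. Lemma \ref{lem:tile} gives a good completion $(e,f)\Rightarrow(E,F)$. By (4.2.1),
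\[
\mu(T_1,F)<\mu(T,f)\leq\mu(T,U).
\]
So $(T_1,F)$ has a good completion. Pasting and using (4.2.2), we get a good completion $(T,f)\Rightarrow(T'',F')$. Now (4.2.1), with the two sides interchanged, gives $\mu(T'',U_1)<\mu(T,U)$. So $(T'',U_1)$ has a good completion. Pasting once more and using (4.2.2), we get a good completion of $(T,U)$.
\end{proof}

\begin{theorem}\label{thm:compl}
Any two towers on a nonsingular fan of dimension at most three have a completion.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:local} we may assume that the fan is a single cone $\sigma$. If $\dim\sigma\leq2$, only the rules (I) and (II) occur. If $\dim\sigma=3$, both towers are $\Lambda(D,\emptyset)$-towers for large $D$, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:term}]
Take the leftmost fork of the word and the longest subword $T^{-1}U$ containing it. Completing $(T,U)$ decreases the number of forks of the word.
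\end{proof}

Any two nonsingular fans with the same support are joined by a word, by the weak factorization theorem \cite[Theorem 6.2]{AMR}. So we recover the following result, which is used in \S 7.

\begin{corollary}[\cite{TZ}]\label{cor:TZ}
Two nonsingular fans of dimension at most three with the same support admit towers with the same result.
\end{corollary}

\section{Cobordisms}

From now on $N$ is a lattice, $N^+=N\oplus\Z$, $s=(0,1)$, and $\pi:N^+_\Q\to N_\Q$ is the projection. All fans in $N_\Q$ have dimension at most three.

On a ray not parallel to $s$ we take as \emph{generator} the vector whose projection is primitive. For a simplicial cone $\varphi$ spanned by such rays, $[\varphi]$ denotes the sum of its generators. To \emph{subdivide at $\varphi$} means to take the star subdivision at $[\varphi]$. A \emph{section} is a fan in $N^+_\Q$ which $\pi$ maps isomorphically onto a nonsingular fan. We identify the towers on a section with those on its image.

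A cobordism $\Sigma$ is a fan in $N^+_\Q$ filling the region between its lower face $\partial_-\Sigma$ and its upper face $\partial_+\Sigma$. It is $\pi$-nonsingular if each cone on which $\pi$ is injective has a nonsingular image. A circuit is a minimal cone on which $\pi$ is not injective. We use the following facts from \cite[Theorem 3.2, Proposition 4.4 and the proof of Proposition 6.1]{AMR}, for a simplicial $\pi$-nonsingular cobordism $\Sigma$. They belong to the proof of weak factorization and are not affected by the gap.

\medskip
(C1) The generators of a circuit $\sigma$ are partitioned into those of two nonzero faces $\sigma_+$ and $\sigma_-$, with $[\sigma_+]-[\sigma_-]=ts$ for some $t>0$. The lower facets of $\sigma$ omit a generator of $\sigma_+$, and the upper facets omit a generator of $\sigma_-$. The circuit is called \emph{pointing up} if $\sigma_+$ is a ray.

(C2) If $\Sigma$ is collapsible, its circuits can be numbered $\sigma_1,\dots,\sigma_m$ so that there are sections $\partial_-\Sigma=\cS_0,\cS_1,\dots,\cS_m=\partial_+\Sigma$, where $\cS_i$ is obtained from $\cS_{i-1}$ by replacing $\partial_-\cStar{\sigma_i}$ with $\partial_+\cStar{\sigma_i}$. Thus $\Sigma$ is the composite of the cobordisms $\Sigma_i=\cS_{i-1}\cup\cStar{\sigma_i}$.

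(C3) If $\Sigma$ is a subfan of a projective fan, it is collapsible.

\begin{definition}
Let $\gamma$ be a nonzero cone of a section $\cS$, and let $k=[\gamma]+ts$ with $t>0$. The \emph{layer} $(\gamma,k)$ on $\cS$ is the cobordism
\[
\cS\cup\{\cone{\zeta,k};\ \zeta\in\cStar{\gamma}\}.
\]
Its upper face is a section. This section lies over the smooth star subdivision of $\pi(\cS)$ at $\pi(\gamma)$ if $\dim\gamma\geq2$. It lies over $\pi(\cS)$ itself if $\gamma$ is a ray, and then we call the layer \emph{neutral}.

A \emph{stack} is a composite of finitely many layers, each placed on the upper face of the preceding one. A section counts as a stack with no layers. The layers which are not neutral define a tower, called the \emph{tower of the stack}.
\end{definition}

A stack is a simplicial, collapsible and $\pi$-nonsingular cobordism. Its circuits are the cones $\cone{\gamma,k}$, and they all point up.

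\begin{definition}
Consider a sequence of subdivisions of a cobordism $\Sigma$, each at a cone of dimension at least two which $\pi$ maps isomorphically onto a nonsingular cone. If it induces the towers $U$ on $\partial_-\Sigma$ and $U'$ on $\partial_+\Sigma$, we call it a \emph{lifting} of $U$ through $\Sigma$ with \emph{output} $U'$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\Sigma_1,\Sigma_2$ be cobordisms with $\partial_+\Sigma_1=\partial_-\Sigma_2=\Sigma_1\cap\Sigma_2$. A lifting of $U$ through $\Sigma_1$ with output $U'$, and a lifting of $U'$ through $\Sigma_2$ with output $U''$, are the restrictions of a lifting of $U$ through $\Sigma_1\cup\Sigma_2$ with output $U''$.
\end{lemma}

\begin{proof}
A center not lying in the common section is a cone of only one of the two pieces, and subdividing at it does not affect the other. So we make the subdivisions of both sequences which precede the first step of $U'$, then that step, then those which precede the second step of $U'$, and so on.
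\end{proof}

For a face $\varphi$ of a cone $\delta$, let $\delta_\varphi$ be the cone spanned by $[\varphi]$ and the generators of $\delta$ not in $\varphi$.

\begin{lemma}\label{lem:layer}
Let $(\gamma,k)$ be a layer on $\cS$, and let $\varphi\in\cS$ with $\dim\varphi\geq2$. The following are liftings of the step $\varphi$.

$(5.4.1)$ Suppose that $\varphi\in\link(\gamma)$, or that no cone of $\cS$ contains both $\gamma$ and $\varphi$. Subdivide at $\varphi$. The result is the layer $(\gamma,k)$, and the output is $\varphi$.

$(5.4.2)$ Suppose $\varphi\subset\gamma$. Subdivide at $\varphi$. The result is the layer $(\gamma_\varphi,k)$. The output is $\varphi$ if $\varphi\neq\gamma$, and is empty otherwise.

$(5.4.3)$ Suppose $\nu\subsetneq\varphi\subset\gamma+\nu$ for a nonzero $\nu\in\link(\gamma)$. Put $n=k+[\nu]$. Subdivide at $\cone{k,\nu}$ and then at $\varphi$. The result is the layer $((\gamma+\nu)_\varphi,n)$ followed by the layer $(\gamma,k)$. The output is $\cone{k,\nu}$, followed by $\varphi$ unless $\varphi\supset\gamma$.

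$(5.4.4)$ Suppose that $\gamma=\cone{a}$ or $\gamma=\cone{a,b}$, and that $\varphi=\cone{a,c}$ with $\cone c\in\link(\gamma)$. Put $n=k+c$, and let $\gamma'$ be obtained from $\gamma$ by replacing $a$ with $a+c$. Subdivide at $\varphi$ and then at $\cone{k,c}$. The result is the layer $(\gamma,k)$ followed by the layer $(\gamma',n)$. The output is $\cone{k,c}$, preceded by $\varphi$ if $\gamma=\cone{a,b}$.
\end{lemma}

\begin{proof}
The statements on outputs follow from the fact that a cone of $\cS$ lies in the upper face of the layer if and only if it does not contain $\gamma$. The assertion (5.4.1) is clear. For (5.4.2), note that $[\gamma_\varphi]=[\gamma]$, and that the closed star of $\gamma_\varphi$ in $\cS\varphi$ is the subdivided closed star of $\gamma$.

In (5.4.3), the first subdivision replaces each cone $\cone{\gamma,\nu,\eta,k}$, $\eta\in\link(\gamma+\nu)$, by $\cone{\gamma,\nu,\eta,n}$ and the cones $\cone{\gamma,\nu',\eta,n,k}$, where $\nu'$ is a facet of $\nu$. This is the layer $(\gamma+\nu,n)$ followed by the layer $(\gamma,k)$. The second subdivision acts on the first of these layers by (5.4.2). No cone of the middle section contains both $\gamma$ and $\varphi$, since they span $\gamma+\nu$. So the cones containing $k$ are not changed.

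In (5.4.4), put $m=a+c$. Each cone $\cone{a,c,\eta,k}$ containing $\gamma$ is replaced by
\[
\cone{a,m,\eta,k},\qquad\cone{m,c,\eta,n},\qquad\cone{m,k,\eta,n}.
\]
The first belongs to the layer $(\gamma,k)$ on $\cS\varphi$. The maximal cones containing $\gamma'$ in the upper face of that layer are of the form $\cone{m,c,\eta}$ and $\cone{m,k,\eta}$. Since $n=[\gamma']+ts$, the other two kinds of cones make up the layer $(\gamma',n)$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\Sigma$ be a stack with tower $T$, and let $(T,U)\Rightarrow(T',U')$. Then $U$ has a lifting through $\Sigma$ with output $U'$, whose result is a stack with tower $T'$.
\end{proposition}

\begin{proof}
By (5.4.1) and (5.4.3), any step lifts through a neutral layer, with the same step as output and with a result consisting of neutral layers. By Lemma \ref{lem:glue}, this proves the proposition when $T$ is empty. It is trivial when $U$ is empty.

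If $\Sigma$ is a single layer which is not neutral and $U$ is a single step, the completion is one commutation, and Lemma \ref{lem:layer} gives the lifting. We use (5.4.2) for (I), and (5.4.1) for (II). For (III) we use (5.4.2) if $\gamma$ is the triangle, and (5.4.3) if $\gamma$ is the edge. We use (5.4.4) for A, and (5.4.3) for B.

In general we use induction on the number of commutations. Write $T=eT_1$ and $U=fU_1$. The word $T^{-1}U$ has only one fork, so the process begins with a commutation $(e,f)\Rightarrow(E,F)$. By repeated use of Lemma \ref{lem:order}, we may assume that the process next removes all forks from the subword $T_1^{-1}F$. It then splits into
\[
(e,f)\Rightarrow(E,F),\qquad(T_1,F)\Rightarrow(T_1',F'),\qquad(ET_1',U_1)\Rightarrow(T',U''),
\]
with $U'=F'U''$. The last two completions use fewer commutations than the given one. Lift $f$ through the initial neutral layers of $\Sigma$ and through the layer of $e$. Lift the output $F$ through the rest of $\Sigma$ by induction. By Lemma \ref{lem:glue}, this is a lifting of $f$ through $\Sigma$ with output $F'$, whose result is a stack with tower $ET_1'$. By induction, $U_1$ lifts through that stack as required.
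\end{proof}

The first part of the next theorem contains Theorem \ref{thm:up}.

\begin{theorem}\label{thm:stack}
Let $\Sigma$ be a simplicial, collapsible and $\pi$-nonsingular cobordism between fans of dimension at most three.

$(5.6.1)$ The empty tower has a lifting through $\Sigma$ whose result is a stack.

$(5.6.2)$ Some tower has a lifting through $\Sigma$ whose result is a stack of neutral layers.
\end{theorem}

\begin{proof}
We prove (5.6.1) by induction on the number $m$ in (C2), the case $m=0$ being trivial. By the induction hypothesis we can turn the part of $\Sigma$ above $\cS_1$ into a stack $\Sigma'$ without touching $\cS_1$, and hence without touching $\Sigma_1$.

Put $\sigma=\sigma_1$. The face $\sigma_+$ lies in $\cS_1$ but not in $\cS_0$, and $\sigma_-$ lies in $\cS_0$ but not in $\cS_1$. In particular every cone of $\cS_0$ containing $\sigma_-$ lies in $\cStar\sigma$. So if $\sigma_+$ is a ray, $\Sigma_1$ is already a layer.

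Otherwise subdivide $\Sigma_1$ at $\sigma_+$, and put $k=[\sigma_+]=[\sigma_-]+ts$. Each cone $\cone{\sigma,\eta}$, $\eta\in\link(\sigma)$, is replaced by the cones $\cone{\sigma_+',\sigma_-,\eta,k}$, where $\sigma_+'$ is a facet of $\sigma_+$. By (C1) the result is the layer $(\sigma_-,k)$ on $\cS_0$. This is a lifting of the empty tower with output $\sigma_+$. By Theorem \ref{thm:compl} and Proposition \ref{prop:lift}, the step $\sigma_+$ lifts through $\Sigma'$ with a stack as the result. Lemma \ref{lem:glue} gives (5.6.1).

Let $T$ be the tower of the stack so obtained. Rule (I) gives $(T,T)\Rightarrow(\emptyset,\emptyset)$. So Proposition \ref{prop:lift} with $U=T$ proves (5.6.2).
\end{proof}

\begin{remark}[The Toroidal Case]
A finite nonsingular conical complex in which each cone is determined by its rays is isomorphic, with its integral structure, to a fan in the free abelian group on its rays. As the rank of $N$ has been arbitrary, Theorems \ref{thm:up} and \ref{thm:term} hold for such complexes of dimension at most three.
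\end{remark}

\section{Chains of Rational Curves}

In this section $N$ has rank three. All sections lie over complete fans and have their generators in $N^+$. For a cobordism $\Sigma$ between such sections, let $\widehat\Sigma$ be the complete fan obtained by adding the cones
\[
\cone{\zeta,-s}\quad(\zeta\in\partial_-\Sigma),\qquad\cone{\zeta,s}\quad(\zeta\in\partial_+\Sigma).
\]
If $\widehat\Sigma$ is nonsingular, any lifting through $\Sigma$ is a sequence of smooth star subdivisions of $\widehat\Sigma$, because our generators are then the primitive ones. The fans of the toric $\PP^1$-bundles in the direction $s$ are the fans $\widehat\cS$, where $\cS$ is a section.

\begin{proposition}\label{prop:chain}
Let $\Sigma$ be a stack of neutral layers over $\Delta$, with $\widehat\Sigma$ nonsingular, and let $\cS$ be a section over $\Delta$. Then $\widehat\Sigma$ and $\widehat\cS$ admit towers with the same result.
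\end{proposition}

\begin{proof}
\emph{Step 1. Encode $\Sigma$ by a string.}

A section over $\Delta$ is determined by the integer heights of its generators above those of $\cS$. Since $\widehat\Sigma$ is nonsingular, each layer raises the height over one ray by $1$. Thus $\Sigma$ is described by the initial heights together with a string whose letters are rays of $\Delta$. We note three operations.

(6.1.1) Interchanging two consecutive distinct letters which do not span an edge of $\Delta$ does not change $\Sigma$.

(6.1.2) Let $u$ be the generator of $\partial_+\Sigma$ over a ray $y$. The smooth star subdivision of $\widehat\Sigma$ at $\cone{u,s}$ appends $y$ to the string. Likewise, with $\partial_-\Sigma$ and $-s$, we can prefix $y$ to the string while lowering its initial height by $1$.

(6.1.3) Let $\cone{x,z}$ be an edge of $\Delta$, and put $m=x+z$. Subdivide $\cS$ over this edge. Lift the same step through $\Sigma$, using (5.4.3) at the layers $x$, (5.4.4) at the layers $z$, and (5.4.1) at the others. This inserts a letter $m$ immediately before each $x$ and immediately after each $z$. The initial height of $m$ is the sum of those of $x$ and $z$.

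By (6.1.2) we may assume that all initial heights are negative and all final heights are positive. This is preserved by (6.1.3). An occurrence of a letter is called \emph{low} if it raises the height to a value $\leq0$, and \emph{high} otherwise. Let $t^-(y)$ be the position of the last low occurrence of $y$, and $t^+(y)$ that of the first high one. We have $t^-(y)<t^+(y)$. An ordered pair $(x,z)$ spanning an edge is called \emph{bad} if $t^+(x)<t^-(z)$.

Suppose that there is no bad pair. Whenever a high occurrence is immediately followed by a low one, (6.1.1) allows us to interchange them. So we can put all low occurrences first, and the section reached after them is $\cS$. By (6.1.2), $\widehat\Sigma$ is then the result of a tower on $\widehat\cS$. It therefore suffices to eliminate the bad pairs by operations (6.1.3).

\smallskip
\emph{Step 2. Define an invariant.}

Call a triangle $\tau\in\Delta$ bad if it contains a bad pair. Its \emph{first} generator $x$ is the one with the smallest $t^+$, and its \emph{last} generator $z$ is the one with the largest $t^-$. Then $(x,z)$ is a bad pair. For each generator $y$ of $\tau$ put
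\begin{align*}
P_y&=\text{the number of high occurrences of $y$ before $t^-(z)$},\\
Q_y&=\text{the number of low occurrences of $y$ after $t^+(x)$}.
\end{align*}
Note that $P_x,Q_z\geq1$. We define multisets, ordered as in \S 4, by
\[
P(\tau)=\{P_y;\ P_y\geq P_x\},\qquad Q(\tau)=\{Q_y;\ Q_y\geq Q_z\},\qquad I(\tau)=P(\tau)+Q(\tau).
\]
If $\tau$ is not bad, put $I(\tau)=\emptyset$. The invariant $I(\tau)$ depends only on the initial heights of the generators of $\tau$ and on the relative order of their occurrences.

\smallskip
\emph{Step 3. Show that the invariant drops.}

Choose a bad pair $(x,z)$ for which $t^-(z)-t^+(x)$ is largest, and apply (6.1.3). Let $\tau$ be any triangle containing $\cone{x,z}$. By maximality, $x$ is its first generator and $z$ is its last. We claim that both triangles replacing $\tau$ have a smaller invariant. Reversing the string and negating the heights interchanges the roles of $x$ and $z$. So it is enough to consider the triangle $\tau'$ in which $z$ is replaced by $m$, and we may assume that $\tau'$ is bad.

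Immediately after the first high occurrence of $x$, the height of $m$ is $1-Q_z\leq0$. Immediately before the last low occurrence of $z$, it is $P_x-1\geq0$. Hence $t^+(m)>t^+(x)$ and $t^-(m)<t^-(z)$ in the new string. So $x$ is the first generator of $\tau'$, and the last generator of $\tau'$ has a smaller $t^-$ than $z$. Denoting the numbers for $\tau'$ by primes, we get
\[
P'_m<P_x,\qquad Q'_m<Q_z,\qquad\text{and}\qquad P'_y\leq P_y,\quad Q'_y=Q_y\quad\text{for }y\neq m.
\]
The members $\geq Q_z$ of $Q(\tau')$ therefore form a proper submultiset of $Q(\tau)$, and $Q(\tau')<Q(\tau)$. If $P'_x=P_x$, then the members of $P(\tau')$ are bounded by distinct members of $P(\tau)$, and $P(\tau')\leq P(\tau)$. If $P'_x<P_x$, then the members $\geq P_x$ of $P(\tau')$ are bounded by distinct members of $P(\tau)$ other than the one contributed by $x$, and $P(\tau')<P(\tau)$. In both cases $I(\tau')<I(\tau)$.

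The triangles not containing $\cone{x,z}$ keep their invariants. So each operation replaces some members of a finite multiset in a well-ordered set by finitely many smaller ones. Hence the process stops, and then no bad pair is left.
\end{proof}

\section{The Strong Factorization Theorem for Semi-free Fourfolds}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\Phi$ be the fan of $Y$. The vector $s$ is primitive, so we can write the lattice as $N^+=N\oplus\Z$ with $s=(0,1)$.

\smallskip
\emph{Step 1. Pass to a cobordism.}

Since $s$ is semi-free, it is the sum of the generators of the smallest cone containing it. If this cone is not a ray, we take its smooth star subdivision. All new maximal cones have $s$ as a generator, so $s$ remains semi-free. We do the same for $-s$. Thus we may assume that $s$ and $-s$ span rays of $\Phi$.

The links of $-s$ and $s$ are sections over complete fans. The cones containing neither $s$ nor $-s$ form a cobordism $\Sigma$ between them, and $\Phi=\widehat\Sigma$. By (C3), $\Sigma$ is collapsible.

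Let $\zeta\in\Sigma$ be a cone on which $\pi$ is injective, and take a maximal cone of $\Phi$ containing it. As $s$ is not in the span of $\zeta$, it has a coordinate $\pm1$ at some generator outside of $\zeta$. So $s$ and the primitive generators of $\zeta$ are part of a basis of $N^+$. Hence these generators have primitive projections, and $\pi(\zeta)$ is nonsingular. Thus $\Sigma$ is $\pi$-nonsingular, and its generators in the sense of \S 5 lie in $N^+$.

\smallskip
\emph{Step 2. Make the family semistable.}

By (5.6.2), after smooth star subdivisions of $\Phi$ we may assume that $\Sigma$ is a stack of neutral layers over a nonsingular complete fan $\Delta_1$. This fan is projective, as it is the fan of the divisor corresponding to $s$. Every maximal cone of $\Phi$ is now of the form $\cone{a,b,c,\pm s}$ or $\cone{a,a+s,b,c}$, where $\cone{a,b,c}$ lies over a triangle of $\Delta_1$. So $\pi$ defines a toric morphism, given on the affine charts by
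\[
(x_0,x_1,x_2,x_3)\mapsto(x_1,x_2,x_3)\qquad\text{or}\qquad(x_0,x_1,x_2,x_3)\mapsto(x_0x_1,x_2,x_3).
\]
This proves (0.2.1).

\smallskip
\emph{Step 3. Compare with $X$.}

Suppose first that $X=\PP^4$, with primitive generators $v_0,\dots,v_4$. Since $s$ is semi-free, there is a partition $\{0,\dots,4\}=J\sqcup J'$ into nonempty sets with $s=\sum_{J}v_j$ and $-s=\sum_{J'}v_j$. Insert the rays $\pm s$ as in Step 1. The maximal cones are then spanned by $s$ or $-s$, together with all but one of the $v_j$ for $j\in J$, and all but one of the $v_j$ for $j\in J'$. This is the fan of a $\PP^1$-bundle in the direction $s$.

So in both cases we may assume that the fan of $X$ is $\widehat\cS$, for a section $\cS$ over a nonsingular complete fan $\Delta_2$. By Corollary \ref{cor:TZ} there are towers on $\Delta_1$ and $\Delta_2$ with the same result $\Delta$. We lift the first through $\Sigma$ by Proposition \ref{prop:lift}, which keeps all layers neutral. We apply the second to $\cS$. Now $\Sigma$ and $\cS$ both lie over $\Delta$, and Proposition \ref{prop:chain} proves (0.2.2).
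\end{proof}

Passing through a $\PP^4$ for which $s$ is semi-free, we obtain the following.

\begin{corollary}\label{cor:two}
Let $Y$ and $Y'$ be nonsingular projective toric fourfolds with the same torus, and suppose that some vector is semi-free for both. Then $Y\dashrightarrow Y'$ is a composite of two maps with strong factorizations.
\end{corollary}

\section{Higher Dimensions}

The choice between A and B is made in the triangle spanned by two edges. In dimension three this triangle is a maximal cone, and Lemma \ref{lem:local} depends on that. In dimension four it is a facet of two maximal cones, which may ask for different rules.

\begin{example}
Consider nonsingular cones $\cone{a,b,c,d}$ and $\cone{a,b,c,d'}$ with $d+d'=2c$, and put
\[
s=b-c+d=b+c-d'.
\]
In both cones, the walls of the steps $\cone{a,b}$ and $\cone{a,c}$ take the values $\pm1$ at $s$. Rule B creates a wall with value $2$ in the first cone, and rule A creates one in the second. So the analogue of (3.4.1) fails.
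\end{example}

For this reason our method does not give Theorem \ref{thm:term} in dimension four. We also leave open whether the two strong factorizations in Corollary \ref{cor:two} can be replaced by one.

\begin{thebibliography}{99}

\bibitem[Abramovich-Karu-Matsuki-W{\l}odarczyk]{AKMW}
D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[Abramovich-Matsuki-Rashid]{AMR}
D. Abramovich, K. Matsuki and S. Rashid, \emph{A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. \textbf{51} (1999), 489--537; arXiv:math/9803126.

\bibitem[Adiprasito-Pak]{AP}
K. Adiprasito and I. Pak, \emph{All triangulations have a common stellar subdivision}, arXiv:2404.05930, to appear in Invent. Math.

\bibitem[Christensen]{Christensen}
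C. Christensen, \emph{Strong domination/weak factorization of three dimensional regular local rings}, J. Indian Math. Soc. \textbf{45} (1981), 21--47.

\bibitem[DaSilva-Karu]{DK}
S. Da Silva and K. Karu, \emph{On Oda's strong factorization conjecture}, Tohoku Math. J. \textbf{63} (2011), 163--182; arXiv:0911.4693.

\bibitem[Dehornoy]{Dehornoy}
P. Dehornoy, \emph{The subword reversing method}, Internat. J. Algebra Comput. \textbf{21} (2011), 71--118.

\bibitem[Karu]{Karu}
K. Karu, \emph{Local strong factorization of toric birational maps}, J. Algebraic Geom. \textbf{14} (2005), 165--175.

\bibitem[Matsuki]{Matsuki}
K. Matsuki, \emph{Correction: A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. \textbf{52} (2000), 629--631.

\bibitem[Morelli]{Morelli}
R. Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996), 751--782.

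\bibitem[Oda]{Oda}
T. Oda, \emph{Lectures on Torus Embeddings and Applications (based on joint work with K. Miyake)}, Tata Institute of Fundamental Research, Springer-Verlag, 1978.

\bibitem[Tschinkel-Zhang]{TZ}
Y. Tschinkel and Z. Zhang, \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257 (2026).

\bibitem[vanOostrom]{vO}
V. van Oostrom, \emph{Confluence by decreasing diagrams}, Theoret. Comput. Sci. \textbf{126} (1994), 259--280.

\bibitem[W{\l}odarczyk]{Wlodarczyk}
J. W{\l}odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. \textbf{349} (1997), 373--411.

\end{thebibliography}

\end{document}
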